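\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Cau}{\mathcal C}
\newcommand{\cen}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\title{Line sections, holes, and concavity of polynomial shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
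\subjclass[2020]{Primary 30C15; Secondary 14P10, 31A35}
\keywords{Polynomial derivatives, limiting core, caustics, line sections, holes}
\begin{document}
\begin{abstract}
As $n\to\infty$, the zeros of all derivatives of $P^n$ converge to a
compact set, the limiting core of the polynomial $P$. We prove a
B\'ezout-type theorem for this set. If $P$ has $s$ distinct roots, of any
multiplicities, then almost every line meets the core in at most $2s-2$
intervals, and this is sharp up to an additive constant. It follows that
the largest relative length of the boundary has exact order $s$. We also
show that the largest number of holes lies between $s^2-O(s)$ and
$O(s^8)$. This gives the effective upper bound asked for by H\"agg and
Shapiro and shows that their lower bound is not sharp. Finally, we
disprove both assertions of the shadow-boundary conjecture of B\o gvad,
H\"agg, and Shapiro, and prove that concavity can fail only on the caustic.
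\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}
The Gauss--Lucas theorem confines the zeros of all derivatives of a
polynomial to the convex hull of its roots. For high powers of a fixed
polynomial these zeros fill a smaller and far more intricate set.
H\"agg and Shapiro \cite{HS1,HS2,HS3} proved that this set is connected and
semialgebraic, and that it can have arbitrarily many \emph{holes}, that is,
bounded complementary components. They also bounded its topology and
boundary length in terms of the number of distinct roots. These bounds come
from o-minimality and give no rate of growth. In this paper we determine
the growth for line sections and for length, give polynomial bounds for
the number of holes, and settle the conjecture on the shape of the
boundary made in \cite{BHS}.

\subsection{Cores and caustics}
Let $P$ have degree $d$, root set $A$, and $s=|A|\ge2$ distinct roots. Its
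\emph{limiting core} is the Hausdorff limit
\[
 \K_P=\lim_{n\to\infty}\ \bigcup_{0\le m<dn}\{z:(P^n)^{(m)}(z)=0\}.
\]
The \emph{full shadow} is the closure of the union of these zero sets over
all $n$. It differs from $\K_P$ by countably many isolated points, and its
holes correspond bijectively to those of $\K_P$
\cite[Proposition~1.1]{HS2}. It is therefore enough to discuss the core.

The \emph{caustic} $\Cau_P$ is the closure of the set of finite critical
values of the rational maps
\[
 F_t(w)=w-t\,d\,P(w)/P'(w),\qquad 0<t\le1,
\]
together with the roots, the critical points, and the centroid of $P$. It
is a semialgebraic set of dimension at most one.

\subsection{The geometric conclusions}
Below, $s_0$ and $C_0$ are absolute constants.

\begin{theorem}[Line sections]\label{thm:lines}
If $P$ has $s$ distinct roots, then almost every line meets $\K_P$ in at
most $2s-2$ connected components. For every $s\ge s_0+2$ there is a
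polynomial with $s$ distinct roots whose core meets each line in a nonempty
open set of lines in at least $2(s-s_0)-1$ components.
\end{theorem}

\begin{corollary}[Length and sizes of holes]\label{cor:length}
Let $\ell$ be the perimeter of $\conv A$. Then
\[
 \mathcal H^1(\partial\K_P)\le(2s-2)\,\ell,\qquad
 \sum_{\Omega\ \mathrm{a\ hole}}\diam\Omega\le\bigl(s-\tfrac32\bigr)\,\ell .
\]
In particular, fewer than $s^2$ holes have diameter at least $\ell/s$.
\end{corollary}

The length bound has the right order. The core of $z^s-1$ is a star with
$s$ unit spokes \cite[Theorem~1.2]{HS3}, while $\ell\le2\pi$.

Let $H(s)$ be the largest number of holes of $\K_P$ when $P$ has at most
$s$ distinct roots. In \cite{HS2} it is shown that
$\binom{s-2}2\le H(s)<\infty$. The final section of that paper asks for an
effective upper bound and whether the lower bound is sharp.

\begin{theorem}[Number of holes]\label{thm:holes}
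For $s\ge s_0+2$,
\[
 (s-s_0)(s-s_0-1)\le H(s)\le C_0s^8 .
\]
\end{theorem}

We do not determine the exact order of $H(s)$; see Section~\ref{sec:open}.

The shadow-boundary conjecture \cite[Conjecture~7.2]{BHS} concerns
polynomials of degree at least three such that $P$ and $P'$ have simple
zeros, and whose roots are in convex position but do not form a regular
polygon. It asserts that the core is concave and that its boundary lies in
the caustic. We take \emph{concave} to mean that every component of
$\operatorname{int}(\conv A)\setminus\K_P$ is convex.

\begin{theorem}[The shadow-boundary conjecture]\label{thm:conj}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some polynomials satisfying the hypotheses of the conjecture have a
core that is not concave.
\item For small $\nu>0$ the sextic $1+z^2+z^4+z^6+\nu z(1-z^2)^2$ satisfies
the hypotheses, and $0\in\partial\K_P\setminus\Cau_P$.
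\item For every $P$ and every open convex set $D$ disjoint from $\Cau_P$,
the set $D\setminus\K_P$ is convex.
\end{enumerate}
\end{theorem}

There are two main ideas. The first is that the barrier, restricted to a
line and viewed as a function of position and derivative ratio, obeys a
maximum principle. This forces each component of a line section to contain
two caustic points, and an index count shows that a line carries at most
$4s-4$ of these. The second is that a caustic boundary point has an angle,
which small root masses can rotate. Past the angle $\pi/3$ the core is no
longer concave. At that angle the boundary is nearly straight, and one
small root mass both dents the boundary and sends a trail of zeros through
the dent. A single root then adds two components to a line section.

\subsection{Relation to earlier work and organization}
The barrier and the selected saddles are from \cite{HS1}, and the straight
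transport of small root masses is from \cite{HS2}. The idea of making holes
by crossing trails also comes from \cite{HS2}. The boundary alternative
reproved in Section~\ref{sec:upper} is due to \cite{HS3}, where both
assertions of the conjecture are left aside as separate questions. Boundary
arcs that are not traced by endpoints of supports were observed in
\cite{HS1} for a quartic whose roots are not in convex position. A further
manuscript on caustics is announced in \cite{HS2}; we have not seen it.

Lemma~\ref{lem:count} is a case of the Klein--Schuh formula for real
tangents to a complex curve (see \cite{Viro}), and we prove it directly.
Equation~\eqref{eq:pde} is a form of the complex Burgers equation, whose
elliptic nature is familiar from limit shapes \cite{KO}.
Section~\ref{sec:upper} uses Khovanskii's method \cite{Kh} and an
inequality from \cite{GVZ}. The maximum-modulus condition used for the
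sextic is the one in De Angelis's work on positive coefficients \cite{DeA}.

Section~\ref{sec:barrier} recalls the facts that we import.
Sections~\ref{sec:lines} and~\ref{sec:upper} prove the upper bounds.
Section~\ref{sec:folds} develops the local theory at a caustic point.
Sections~\ref{sec:lower} and~\ref{sec:conj} apply it to the lower bounds
and to the conjecture.

\section{Barriers and selected saddles}\label{sec:barrier}
Let $\eta=\sum_{a\in A}p_a\delta_a$ be a positive multiple of the
root-counting measure of $P$, with total mass $M$ and centroid $\cen$.
Scaling the masses and the ratio $t$ by a common factor changes nothing
below. We take $M=1$ except in
Sections~\ref{sec:folds}--\ref{sec:concave}. Put
\[
 U(w)=\sum p_a\log|w-a|,\qquad C(w)=\sum\frac{p_a}{w-a},\qquad
 q=\frac1C,\qquad F_t(w)=w-tq(w).
\]
For $z\notin A$ and $0<t<M$, the \emph{landscape} is
$L(w)=U(w)-t\log|w-z|$. Locally it is the real part of a holomorphic phase
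$\Phi$. Its critical points, the \emph{saddles}, are the $s$ solutions,
counted with multiplicity, of $F_t(w)=z$. Equivalently, they solve
\[
 R_z(w):=(w-z)C(w)=t .
\]
At a saddle, $\Phi''(w)=R_z'(w)/(w-z)$. The \emph{height} of a saddle $w$
is $L(w)$. Along a branch of simple saddles the height $h$ satisfies
\begin{equation}\label{eq:grad}
 2\partial_zh=\frac t{w-z},\qquad \partial_th=-\log|w-z| .
\end{equation}
The \emph{barrier} $\B(z,t)$ is the supremum of $\min L$ over paths from
$z$ to $\infty$.

\begin{proposition}[Imported facts]\label{prop:facts}
There are compact sets $S_t$, $0\le t\le M$, with the following
properties. In \textup{(a)--(c)}, $z\notin A$ and $0<t<M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\B$ is continuous. The set $\{L>\B\}\cup\{z,\infty\}$ has two
components, $\Omega_z\ni z$ and $\Omega_\infty\ni\infty$. Their closures
meet in a nonempty set of saddles, called \emph{connecting}. Some Jordan
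curve around $z$ passes once through each connecting saddle and has $L<\B$
elsewhere. Each connecting saddle lies on a path from $z$ to $\infty$ that
has $L>\B$ elsewhere.
\item If all connecting saddles at $(z,t)$ are simple, then near $(z,t)$
the barrier is the maximum of the heights of their continuations.
\item The following are equivalent: $z\notin S_t$; $\B(\cdot,t)$ is
harmonic near $z$; there is only one connecting saddle and it is simple.
This saddle $W_t(z)$ is holomorphic in $z$ and continuous in $(z,t)$.
\item $S_0$ consists of the poles and finite zeros of $C$, and
$S_M=\{\cen\}$. The family $S_t$ is Hausdorff-continuous, and its union is
$\K_P$. For $t_0>0$, every point of $S_{t_0}$ starts a continuous path
$\gamma(t)\in S_t$, $t\ge t_0$. The core is connected, semialgebraic, and
Hausdorff-continuous in the coefficients of $P$.
\item Let $\eta_j$ be $\eta$ plus finitely many atoms whose masses tend to
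zero and whose locations tend to $b\notin S_0$, and let $t_j\to t\in[0,M]$.
Then all limit points of $S_{t_j,\eta_j}$ lie in $S_t\cup\{F_t(b)\}$. If
$0<t<M$ and $b=W_t(F_t(b))$, then $F_t(b)$ is such a limit point.
\end{enumerate}
\end{proposition}

For (a)--(d), see \cite[Section~2]{HS1},
\cite[Proposition~2.1 and Lemma~4.7]{HS2}, and
\cite[Theorem~1.1 and Propositions~2.1--2.3]{HS3}. Part (e) is
\cite[Corollary~3.5]{HS2} for $0<t<M$. For $t=0,M$, the diagonal argument
of that corollary is applied to \cite[Theorem~3.2]{HS2}.

\begin{lemma}[Selection test]\label{lem:test}
Let $w$ be a saddle. Suppose that a closed curve through $w$, with nonzero
winding number about $z$, has $L<L(w)$ at its other points. Suppose also
that $L\ge L(w)$ on some path from $z$ to $\infty$. Then $w$ is the only
connecting saddle.
\end{lemma}
\begin{proof}
Every path from $z$ to $\infty$ meets the curve, so $\B=L(w)$. The sets
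$\Omega_z$ and $\Omega_\infty$ lie in different components of the
complement of the curve. Their closures can meet only at a point of the
curve where $L\ge\B$, hence only at $w$.
\end{proof}

\section{Line sections}\label{sec:lines}
We count the caustic points on a line, and then show that every component
of the section needs two of them.

Move the line to $\R$ by a Euclidean motion. Call it \emph{generic} if it
misses $S_0\cup S_1$, the real zeros of $\Imm q$ are simple, and the
following holds: if $w$ is a multiple saddle at a point $(x,t)$ of
$\R\times(0,1)$, then $\bar w$ is not a saddle there. In particular such a
$w$ is not real.

Almost every line is generic. Indeed, the second condition fails only for
lines $w+\R q(w)$ with $q'(w)$ real. The third fails only for such lines,
or for the perpendicular bisector of two saddles one of which is multiple.
These are semialgebraic families of dimension at most one.

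The \emph{weight} of $(x,t)\in\R\times(0,1)$ is $s$ minus the number of
distinct saddles at $(x,t)$.

\subsection{Counting caustic points}
\begin{lemma}\label{lem:count}
The total weight on a generic line is at most $4s-4$.
\end{lemma}
\begin{proof}
Consider the complex-valued function
\[
 G(w)=q'(w)\Imm w-\Imm q(w).
\]
A multiple saddle $w$ at $(x,t)$ satisfies $q'(w)=1/t$ and
$\Imm w=t\Imm q(w)$. So it is a nonreal zero of $G$, and it determines
$(x,t)$.

At any nonreal zero $w_*$ of $G$, the number $q'(w_*)$ is real. If
$q'-q'(w_*)$ vanishes there to order $k\ge1$, then
\[
 G(w)=\bigl(q'(w)-q'(w_*)\bigr)\Imm w_*+O(|w-w_*|^{k+1}).
\]
Thus the index of $G$ is $k$. For a multiple saddle, $k$ is its
contribution to the weight.

The real zeros of $G$ are those of $\Imm q$. At such a point
$G(w)\sim-\Imm q'(w_*)\,\overline{(w-w_*)}$, so the index is $-1$. There
are at most $2s-2$ of them, since
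$\Imm C(x)=\sum p_a\Imm a/|x-a|^2$ has a numerator of degree $2s-2$.

The finite poles of $q$ are nonreal and have total order $s-1$. A pole of
order $k$ gives $G$ the index $-k-1$, so together the poles contribute at
least $-(2s-2)$. Finally $q(w)=w-\cen+O(1/w)$, so $G\to\Imm\cen\ne0$ at
infinity. The indices therefore sum to zero, and the positive ones sum to
at most $4s-4$.
\end{proof}

\subsection{A maximum principle along a line}
For a branch of simple saddles put $p=t/(w-z)$. Its holomorphic critical
value has $z$-derivative $p$ and $t$-derivative $\log p-\log t$, so
$p_t=p_z/p$. On the real axis, with $\zeta=p_z/p^2$, we obtain
\[
 h_{xx}=\Ree(p^2\zeta),\qquad h_{xt}=\Ree(p\zeta),\qquad
 h_{tt}+1/t=\Ree\zeta .
\]
Since $p^2-2p\Ree p+|p|^2=0$, \eqref{eq:grad} shows that every branch
satisfies the same equation
\begin{equation}\label{eq:pde}
 h_{xx}-2h_xh_{xt}+t^2e^{2h_t}\,(h_{tt}+1/t)=0 .
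\end{equation}
It is elliptic wherever the saddle is not real.

\begin{proposition}\label{prop:segment}
Let $x_0<x_1$ be points of a generic line outside $\K_P$. If
$[x_0,x_1]\times(0,1)$ has total weight at most one, then $[x_0,x_1]$ is
disjoint from $\K_P$.
\end{proposition}
\begin{proof}
Move the endpoints slightly inward so that they carry no weight. The set
$T=\{(x,t):x_0\le x\le x_1,\ x\in S_t\}$ is compact in
$(x_0,x_1)\times(0,1)$. Choose a rectangle $Q=[x_0,x_1]\times[t_0,t_1]$,
with $0<t_0<t_1<1$, whose interior contains $T$ and the point of positive
weight, if there is one.

\smallskip\noindent\emph{The comparison branch.}
Near $\partial Q$ the saddle $W_t(x)$ is single-valued. We claim that it
extends to a branch $w_1$ of simple saddles on $Q$. This is clear if the
weight is zero. Otherwise two saddles collide at one point of $Q$. The
corresponding critical value of $F_t$ moves with velocity $-q(w)$, which is
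not real, so it crosses the line transversally. The monodromy around
$\partial Q$ therefore exchanges these two saddles. Hence $W_t(x)$ is one
of the others, and the claim follows. Let $h_1$ be the height of $w_1$.

\smallskip\noindent\emph{Saddles at a maximum.}
Suppose that $\B-h_1$ attains its maximum over $Q$ at an interior point
$\xi=(x,t)$, and let $w$ be a connecting saddle at $\xi$. Take a path from
$x$ to $\infty$ on which $L$ has its unique minimum at $w$. The same path,
adjusted near $x$, bounds the barrier from below at nearby parameters
$\xi'$:
\[
 \B(\xi')\ge\B(\xi)+\nabla_\xi L(w)\cdot(\xi'-\xi)+o(|\xi'-\xi|).
\]
Thus $\nabla_\xi L(w)=\nabla h_1(\xi)$. This says that $1/(w-x)$ and
$1/(w_1-x)$ have equal real parts and equal moduli. Hence $w=w_1$ or
$w=\bar w_1$.

Assume that $w=\bar w_1\ne w_1$. By genericity $w$ is simple, so all
connecting saddles at $\xi$ are simple. Let $w_2$ be the continuation of
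$w$, and $h_2$ its height. Proposition~\ref{prop:facts}(b) gives
$h_2\le\B$ near $\xi$, so $h_2-h_1$ has a local maximum at $\xi$. By
\eqref{eq:pde} this difference solves a linear elliptic equation with no
term of order zero. By Hopf's maximum principle \cite[Theorem~3.5]{GT} it
is constant near $\xi$. Therefore $w_2=\bar w_1$ near $\xi$, and the saddle
equation gives $C(\bar w_1)=\overline{C(w_1)}$ there.

A nonreal saddle determines $(x,t)$, so $w_1$ is locally injective and its
values fill an open set. Hence $C(\bar w)=\overline{C(w)}$ identically.
This makes $\cen$ real, contrary to genericity.

\smallskip\noindent\emph{Conclusion.}
At every interior maximum, $w_1$ is thus the only connecting saddle. Such a
point is not in $T$, and $\B=h_1$ near it. The same holds on $\partial Q$.
So the set of maximum points is open and closed in $Q$, and $T$ is empty.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lines}]
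If a generic line meets the core in at least $k$ components, it contains
$k$ disjoint segments that meet the core and have their endpoints outside
it. Each carries weight at least two by Proposition~\ref{prop:segment}.
Lemma~\ref{lem:count} gives $2k\le4s-4$.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Corollary~\ref{cor:length}]
The boundary is a finite union of points and smooth arcs, and each arc has
the complement of the core on at least one side. So almost every line meets
$\partial\K_P$ only at endpoints of components of its section, hence in at
most $4s-4$ points.

Normalize the invariant measure on lines so that the length of a curve is
half the integral of its intersection number. By Crofton's formula the
lines meeting $\conv A$ have measure $\ell$, which proves the first bound.
The lines meeting a hole $\Omega$ have measure at least $2\diam\Omega$, and
almost every line meets at most $2s-3$ holes. This proves the second.
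\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(iii)}]
Suppose that $y\in\K_P$ lies between two points $x_0,x_1$ of
$D\setminus\K_P$. The core is a continuum with more than one point, so $y$
lies in arbitrarily small nontrivial subcontinua. The lines that pass close
to $x_0$ and $x_1$ and separate two given points of such a subcontinuum
form a nonempty open set. A generic line in this set contains a segment in
$D$ that meets $\K_P$ and has its endpoints outside $\K_P$. This segment
has weight zero, contradicting Proposition~\ref{prop:segment}.
\end{proof}

\section{An effective bound for the number of holes}\label{sec:upper}
The boundary is governed by the equation $|P(w_1)|=|P(w_2)|$, whose degree
is not bounded in terms of $s$. The differential of $U$, however, is
rational of degree $O(s)$. This suffices, by the following form of
Khovanskii's theorem.

\begin{lemma}\label{lem:khov}
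Fix $n$ and $k$. Let $\Pi$ be a polynomial on $\R^n$, and let
$G_1,\dots,G_k$ be smooth on $\{\Pi\ne0\}$. Suppose that $\Pi$ and all
$\Pi\,\partial_iG_j$ are polynomials of degree at most $\beta$, where
$\beta\ge1$. If $X=\{G_1\le0,\dots,G_k\le0\}$ is compact and semialgebraic,
then the sum of its Betti numbers is $O(\beta^n)$.
\end{lemma}
\begin{proof}
We first show that $n$ such functions have $O(\beta^n)$ nondegenerate
common zeros. Any finite set of these zeros lies in the interior of a
compact set $\{|x|^2\le c,\ \Pi^2\ge c'\}$ and persists when small
constants are added to the functions. For generic constants, the first
$n-1$ equations define a smooth curve transversal to the boundary of this
set, and the last function has only simple zeros on the curve.

The Jacobian $J$ of the system has opposite signs at consecutive zeros. So
between them the polynomial $\Pi^{2n}J$ takes a prescribed small generic
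value, nondegenerately. A component with endpoints carries at most one
extra zero. The count is thus bounded by the counts for three systems in
which the last function is replaced by a polynomial of degree $O(\beta)$.
Treat each function in turn and apply B\'ezout's theorem.

Now add two inequalities as above that hold strictly on $X$. Then $X$ is a
decreasing intersection of compact manifolds with corners
$\{G_j\le c_j\}$, with generic $c_j>0$. By Morse theory, the sum of the
Betti numbers of such a manifold is at most the number of critical points
of a generic linear function on its faces. On a face of codimension $m$,
these are nondegenerate solutions of $m$ equations $G_j=c_j$ and $n-m$
Jacobian minors, for one of boundedly many choices of minors. There are
$O(\beta^n)$ of them. Continuity of \v Cech cohomology finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:holes}]
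\emph{Boundary points.}
Let $z\in\partial\K_P\setminus(S_0\cup S_1)$, and choose $t$ with
$z\in S_t$. Either some saddle at $(z,t)$ is multiple, or there are several
connecting saddles, all simple. In the second case their distances from $z$
are equal. Otherwise, by \eqref{eq:grad}, the branches that realize the
barrier just before and just after $t$ form disjoint sets. This persists
for $z'$ near $z$, so two branches realize the barrier at $z'$ at some
intermediate ratio. Their spatial gradients differ, so $z'\in\K_P$. Then
$z$ would be an interior point.

Define rational functions, extended to the diagonal $w_1=w_2$, by
\[
 \Delta(w_1,w_2)=\frac{q(w_1)-q(w_2)}{w_1-w_2},\qquad
 \pi(w_1,w_2)=w_1-\frac{q(w_1)}{\Delta(w_1,w_2)} .
\]
In both cases $z=\pi(w_1,w_2)$ for a pair satisfying
\begin{equation}\label{eq:pair}
 \Delta=1/t\in(1,\infty),\qquad |q(w_1)|=|q(w_2)|,\qquad U(w_1)=U(w_2).
\end{equation}
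The image under $\pi$ of all such pairs has zero area. Indeed, outside the
caustic it consists of critical values of the projection to the $z$-plane
of smooth surfaces $\{h_1=h_2\}$, and Sard's theorem applies.

\smallskip\noindent\emph{The count.}
Let $E$ be a union of at most $2s$ small disjoint closed disks centered at
the points of $S_0\cup S_1$. For $z\in\K_P\setminus E$, the ratio $t$ stays
in a compact subset of $(0,1)$, and the saddles stay in a compact subset of
$\C\setminus S_0$. So $\partial\K_P\subset Y:=\pi(X)\cup E$, where
$X\subset\C^2$ is a compact semialgebraic set defined by \eqref{eq:pair}
and boundedly many polynomial inequalities of degree $O(s)$.

If the disks are small, every hole contains a point outside $Y$. The
component of $\C\setminus Y$ through that point lies in the hole. By
Alexander duality there are at most $b_1(Y)$ holes. Apply
\cite[Theorem~1]{GVZ} to the surjection from the disjoint union
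$X'=X\sqcup E$ onto $Y$:
\[
 b_1(Y)\le b_1(X')+b_0(X'\times_YX').
\]
Lemma~\ref{lem:khov} applies with $\beta=O(s)$. It gives $O(s^4)$ for $X$
and for the part of $X$ over each disk, and $O(s^8)$ for
$X\times_YX\subset\R^8$. Hence $b_1(Y)=O(s^8)$.
\end{proof}

\section{Folds and small root masses}\label{sec:folds}
We now study the core near a caustic point after small masses have been
added near the corresponding saddle. All added masses are rational
multiples of $M$, so the new measures again come from polynomials.

A \emph{fold} is a triple $(z_0,t_0,w_0)$ with $z_0\notin S_0\cup S_M$,
such that $w_0$ is the only connecting saddle at $(z_0,t_0)$ and
$\Phi''(w_0)=0\ne\Phi'''(w_0)$. By a complex affine map and a scaling of
the masses we normalize
\[
 z_0=0,\qquad w_0=-1,\qquad t_0=1 .
\]
Then $F_t(w_0)=t-1$. Three sectors at $w_0$ lie above the barrier. Two of
them belong to the same one of $\Omega_z,\Omega_\infty$. Write $e^{-i\phi}$
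for the direction of the bisector of the remaining sector, and call $\phi$
the \emph{angle} of the fold. Then
\[
 \Phi'''(w_0)=2\alpha\omega,\qquad \omega=e^{3i\phi},\qquad \alpha>0 .
\]
The fold is an \emph{edge} if $0<\phi<\pi$ and $z_0\notin S_t$ for all
$t\ne t_0$.

\subsection{Selection near a fold}
\begin{lemma}\label{lem:rays}
For $0<\delta\le\frac12$ and $n\ge0$ there is $\eps=\eps(\delta,n)>0$ with
the following property for every normalized fold. Add masses $\tilde m_j$
at points $\tilde b_j$, $1\le j\le n$, and let $w$ be a saddle of the new
phase $\tilde\Phi$ at $(z,t)$. Suppose that
$(z,t,w,\tilde b_j,\tilde m_j)$ is sufficiently close to $(0,1,-1,-1,0)$
and that
\begin{equation}\label{eq:raycond}
 \sum_j\frac{\tilde m_j}{|w-\tilde b_j|^3}\le\eps\alpha,\qquad
 \Ree\bigl(e^{-2i\phi}\tilde\Phi''(w)\bigr)\ge\delta\,|\tilde\Phi''(w)| .
\end{equation}
Then $w$ is the only connecting saddle. If $\tilde\Phi''(w)=0$, then
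$(z,t,w)$ is a fold, and its distinguished sector contains the direction
$e^{-i\phi}$.
\end{lemma}
\begin{proof}
Let $\psi=\arg(e^{-2i\phi}\tilde\Phi''(w))$, with $\psi=0$ if
$\tilde\Phi''(w)=0$. Then $|\psi|\le\pi/2-\delta$. We treat $\psi\ge0$; the
other case is symmetric. Consider the intervals
\[
 I_\pm=\pm\Bigl[\frac\pi2-\frac\delta2,\frac\pi2-\frac\delta4\Bigr],\qquad
 I_0=\Bigl[-\frac\delta2,\frac\delta2\Bigr],\qquad
 I_1=\Bigl[\frac{3\pi}4,\frac{4\pi}5\Bigr].
\]
On $I_\pm$ we have $\cos(\psi+2\vartheta)\le0$ and $\cos3\vartheta\le-c$.
On $I_0$ and $I_1$ we have $\cos(\psi+2\vartheta)\ge0$ and
$\cos3\vartheta\ge c$. Here and below $c>0$ depends only on $\delta$ and
$n$.

In each interval choose $\vartheta$ so that the ray
$w+\varrho e^{i(\vartheta-\phi)}$ makes an angle at least $c$ with every
vector $\tilde b_j-w$. On this ray the added masses contribute
$O(\eps\alpha)$ to $\tilde\Phi'''$. So for $\varrho$ at most a small fixed
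$r$, Taylor's formula gives
\[
 \tilde L(w+\varrho e^{i(\vartheta-\phi)})-\tilde L(w)
 =\tfrac12|\tilde\Phi''(w)|\varrho^2\cos(\psi+2\vartheta)
 +\tfrac13\alpha\varrho^3\bigl(\cos3\vartheta+O(\eps)\bigr),
\]
with an implied constant depending only on $\delta,n$. For small $\eps$ the
landscape is thus strictly below $\tilde L(w)$ on the rays for $I_\pm$, and
strictly above it on the rays for $I_0$ and $I_1$.

For small $r$, the four arcs $w_0+re^{i(I-\phi)}$ lie in the corresponding
sectors of the original landscape. The original Jordan curve passes through
the two lower sectors adjacent to the distinguished one. So the two lower
arcs can be joined around $z_0$ within $\{L<\B\}$. One upper arc can be
joined to $z_0$, and the other to $\infty$, within $\{L>\B\}$. These curves
avoid $w_0$, and $\tilde L(w)$ is close to the original barrier by
\eqref{eq:raycond}. The strict inequalities therefore persist, and
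Lemma~\ref{lem:test} applies.

If $\tilde\Phi''(w)=0$, a ray for $-I_1$ also ascends and leads to the same
end as the ray for $I_1$. This gives the last assertion.
\end{proof}

\subsection{The local model}
Fix a normalized edge, a positive
$\delta<\min\{\sin\frac\phi2,\cos\frac\phi2\}$ with $\delta\le\frac12$, and
$\eps=\eps(\delta,n)$. For distinct nonzero $b_1,\dots,b_n$ and positive
$m_1,\dots,m_n$, define
\begin{equation}\label{eq:model}
 f_\tau(u)=\omega u^2-\tau u+\sum_{j=1}^n\frac{m_ju^2}{b_j^2(u-b_j)},
 \qquad \tau\in\R .
\end{equation}
Call $u$ \emph{remote} if $\sum m_j|u-b_j|^{-3}<\eps$. Call it
\emph{admissible} at $\tau$ if it is remote and
\[
 \Ree\bigl(e^{-2i\phi}f_\tau'(u)\bigr)>\delta\,|f_\tau'(u)| .
\]
Since $u^2/(b^2(u-b))=1/(u-b)+1/b+u/b^2$, completing the square gives
constants $u_0,c_0$ such that
\[
 f_\tau(u)=\omega(u+u_0)^2-\tau(u+u_0)+\sum_j\frac{m_j}{u-b_j}+\tau u_0+c_0 .
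\]
For small $\sigma>0$ put
\[
 w(u)=-1+\sigma(u+u_0),\qquad
 z(\tau,Z)=\alpha\sigma\tau+\alpha\sigma^2(Z-\tau u_0-c_0).
\]
Add to $\eta$ masses $\alpha\sigma^3(m_j+o(1))$ at the points $w(b_j)$, and
let $\K_\sigma$ be the resulting core. We use $(\tau,Y)\mapsto z(\tau,iY)$
as real affine coordinates in the plane. The point $z(\tau,Z)$ then has
coordinates $(\tau,\Imm Z)+O(\sigma)$.

\begin{proposition}[Transfer from the model]\label{prop:model}
Let $J$ be a compact interval. The following hold as $\sigma\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $f_\tau(u)=X+iY$ has an admissible solution for every
real $X$. Then a fixed neighborhood of $(\tau,Y)$ is eventually disjoint
from $\K_\sigma$.
\item Let $u(\tau)$, $\tau\in J$, be a continuous family of remote
nondegenerate critical points of $f_\tau$. Then $\K_\sigma$ contains paths
converging uniformly to $\tau\mapsto(\tau,\Imm f_\tau(u(\tau)))$.
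\item Let $\Gamma$ be a circle centered at some $b_k$ whose points are
admissible at every $\tau\in J$. Then $\K_\sigma$ contains a path,
parametrized by $J$, whose point with parameter $\tau$ lies within $o(1)$
of $\{\tau\}\times\Imm f_\tau(\Gamma)$.
\end{enumerate}
The hypotheses persist under small changes of $\phi$.
\end{proposition}
\begin{proof}
Before the masses are added, the normalization gives
\[
 R_z(-1+y)=1+z+zy-\alpha\omega y^2+O(|y|^3+|z||y|^2).
\]
The masses add $(w-z)\sum\tilde m_j/(w-\tilde b_j)$, and $w-z\to-1$.
Therefore
\begin{equation}\label{eq:scale}
 g_\sigma(u):=\frac{1+\alpha\sigma\tau-\tilde R_{z(\tau,Z)}(w(u))}
 {\alpha\sigma^2}\longrightarrow f_\tau(u)-Z,
\end{equation}
locally uniformly away from the $b_j$. At a saddle,
$\tilde\Phi''=\alpha\sigma g_\sigma'(u)(1+o(1))$. So \eqref{eq:raycond}
holds at saddles that converge to admissible points. Solving $g_\sigma=0$
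for $Z$ also gives
\[
 \tilde F_{1+\alpha\sigma\tau}(w(u))=z\bigl(\tau,f_\tau(u)+o(1)\bigr).
\]

(i) Suppose that points with coordinates
$(\tau_\sigma,Y_\sigma)\to(\tau,Y)$ lie in $\tilde S_{t_\sigma}$ along a
sequence $\sigma\to0$. Since the fold is an edge,
Proposition~\ref{prop:facts}(e) gives $t_\sigma\to1$. The saddle equation
is $g_\sigma(u)=X_\sigma$, where
$X_\sigma=(1+\alpha\sigma\tau_\sigma-t_\sigma)/(\alpha\sigma^2)$ and
$\sigma^2X_\sigma\to0$.

If a subsequence of $X_\sigma$ converges, Hurwitz's theorem gives saddles
converging to an admissible point. Otherwise $|X_\sigma|\to\infty$, and
$|X_\sigma|^{-1}g_\sigma(|X_\sigma|^{1/2}v)\to\omega v^2$ locally uniformly
for $v\ne0$. There is then a saddle with $v\to e^{-3i\phi/2}$ or
$v\to ie^{-3i\phi/2}$. The argument of $e^{-2i\phi}\tilde\Phi''$ tends to
$-\phi/2$ or $(\pi-\phi)/2$, so \eqref{eq:raycond} holds by the choice of
$\delta$. In both cases Lemma~\ref{lem:rays} gives a unique simple
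connecting saddle, contradicting Proposition~\ref{prop:facts}(c).

(ii) The critical points continue to critical points of
$\tilde F_{1+\alpha\sigma\tau}$. By Lemma~\ref{lem:rays} these are multiple
connecting saddles. So the critical values lie in the core.

(iii) Put $t=1+\alpha\sigma\tau$. By Lemma~\ref{lem:rays}, the closed curve
$\Gamma_t=\tilde F_t(w(\Gamma))$ avoids $\tilde S_t$, and $\tilde W_t$ maps
it back to $w(\Gamma)$. The function $\tilde W_t$ omits the root $w(b_k)$,
and its logarithmic residue about this root along $\Gamma_t$ is one. No
root lies near $\Gamma_t$. By Cauchy's theorem, $\Gamma_t$ therefore has
nonzero winding number about some point of $\tilde S_t$.

Choose such a point at the left end of $J$ and continue it by
Proposition~\ref{prop:facts}(d). The path never meets $\Gamma_t$, so its
winding number stays nonzero. Hence it stays in $\conv\Gamma_t$.

Finally, the hypotheses are strict inequalities on compact sets, except for
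large $|X|$ in (i). There they hold automatically, by the choice of
$\delta$. So they persist when $\phi$ changes slightly.
\end{proof}

\subsection{Edges with a prescribed angle}
Call a normalized edge \emph{exposed} if $w_0$ and the roots are the
vertices of a convex polygon and
\[
 -\frac\pi{24}<\arg(a-w_0)<\frac{7\pi}6-\phi\qquad(a\in A).
\]

\begin{lemma}\label{lem:first}
Some polynomial with three distinct roots has an exposed edge with angle in
$(3\pi/4,\pi)$.
\end{lemma}
\begin{proof}
Start with $\eta_0=\frac12(\delta_{-1}+\delta_1)$, for which
$F_t(w)=(1-t)w+t/w$. Let $b=Re^{i\pi/4}$ with $R$ large. For $t<(1-t)R^2$,
the point $F_t(b)$ is nonreal and $W_t(F_t(b))=b$ \cite[Lemma~5.1]{HS2}.
The other saddle is $t/((1-t)b)$. The difference of the two heights is
real-analytic in $t$ and has a nonzero limit as $t\to0$. Choose $t_0$ where
this difference is nonzero and $(1-t_0)R^2/t_0$ is close to $2$. Then
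$\mathfrak d=F_{t_0}'(b)=1-t_0+it_0/R^2$ has argument $2\phi_0$, close to
$\arctan\frac12$.

Add a small mass $\nu$ at $b$. We work in a small fixed disk $D$ about
$F_{t_0}(b)$ and a small fixed interval about $t_0$. Two saddles $w_\pm$
lie near $b$, and the third lies near the other old saddle. As $\nu\to0$
the barrier tends to the old one, as we see by using the old Jordan curve
and an old path that detours around $b$. So the third saddle is not
connecting.

\smallskip\noindent\emph{The support is one arc.}
The saddles $w_\pm$ collide over two points $z_\pm(t)$. Near $b$ we have
$\tilde F_t\approx F_t+t\nu q(b)^2/(w-b)$. So the two critical points and
their values are
\[
 b\pm q(b)\sqrt{t\nu/F_t'(b)}+o(\sqrt\nu),\qquad
 z_\pm(t)=F_t(b)\pm2q(b)\sqrt{t\nu F_t'(b)}+o(\sqrt\nu),
\]
and $z_\pm'(t)\to-q(b)$. Let $\xi$ be the affine coordinate that sends
$z_\pm$ to $\pm2$, and let $h_\pm$ be the two heights. By \eqref{eq:grad},
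\[
 \bigl(2\partial_z(h_+-h_-)\bigr)^2dz^2=\nu^2\,c(\xi)\,(\xi^2-4)\,d\xi^2 .
\]
Here $c$ is holomorphic, and uniformly close to $1$ when $D$, the interval,
and $\nu$ are small.

By Proposition~\ref{prop:facts}(e), $\tilde S_t\cap D$ is nonempty and
stays away from $\partial D$. It has no isolated points, since $\B$ is
continuous. By (b) and (c), away from $z_\pm$ it is locally a single level
curve of $h_+-h_-$. So it is a union of vertical trajectories of this
differential. None of them is closed, because the differential is
holomorphic in a disk. Hence each ends at $z_\pm$.

Three trajectories start at each of these points. When $c=1$, one is the
segment $[-2,2]$ and two go to infinity. In general the latter two follow
their models until $|\xi|$ is large. From there $\xi^2$ moves nearly
vertically away from the origin, so they reach $\partial D$. Therefore
$\tilde S_t\cap D$ is the remaining trajectory, an arc from $z_-$ to $z_+$
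that is $C^1$-close to the segment.

\smallskip\noindent\emph{The edge.}
It follows that $z_0=z_+(t_0)$ is the point of a fold. Measure directions
from the velocity $-q(b)$. The arc leaves $z_0$ in a direction close to
$e^{i\phi_0}$. For $t$ near $t_0$ the arc lies in a narrow cone about this
direction with vertex $z_+(t)$, whereas $z_0-z_+(t)$ is nearly parallel to
the velocity. So $z_0\notin\tilde S_t$ for such $t\ne t_0$. The other
ratios are excluded by Proposition~\ref{prop:facts}(e).

At any normalized fold,
$F_1(-1+y)=\alpha\omega y^2+O(y^3)$. Lemma~\ref{lem:rays} with $n=0$ then
shows that the support can approach $z_0$ only from the direction
$-e^{i\phi}$. Thus our angle is close to $\pi+\phi_0$. After complex
conjugation we have an edge with angle close to $\pi-\phi_0$. From $w_0$,
the very close root $b$ is then seen in a direction close to $\phi_0$, and
the other two roots in directions $O(1/R)$. So the edge is exposed.
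\end{proof}

\begin{proposition}[Rotation of the angle]\label{prop:rotate}
There is $s_0$ such that every $\phi_*\in[\pi/4,\pi/2]$ is a limit of
angles of edges of polynomials with $s_0$ distinct roots in strictly convex
position.
\end{proposition}
\begin{proof}
Let $\phi_1$ be the angle in Lemma~\ref{lem:first}. Consider an exposed
edge with $\pi/4\le\phi\le\phi_1$, and fix one $\delta$ valid for this
whole range. Use \eqref{eq:model} with $n=1$, a small mass $m$, and
$b=e^{i(7\pi/6-\phi)}$. Then
\[
 f_0(u)=\omega(1-im)u^2+O(u^3),
\]
and $u=0$ is remote. As in Proposition~\ref{prop:model}(ii), the new
polynomial has a fold $(z_1,1,w_1)$ with $w_1=w(o(1))$. By
Lemma~\ref{lem:rays} its angle tends to $\phi-\frac13\arctan m$ as
$\sigma\to0$.

We check that it is an edge. Consider the half-disk
\[
 |w-w_1|\le r,\qquad \Ree\bigl(e^{i\phi}(w-w_1)\bigr)\ge0 .
\]
Its distance from the new root is at least $\sigma/2$. On it,
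\[
 \tilde R_{z_1}''=-2\alpha\omega\,\bigl(1+O(m)+o(1)\bigr),
\]
where the $O$-constant is absolute and $o(1)\to0$ as $r,\sigma\to0$. Also
$\tilde R_{z_1}(w_1)=1$ and $\tilde R_{z_1}'(w_1)=0$.

For $t\ne1$ in a fixed neighborhood of $1$, Rouch\'e's theorem now gives a
simple saddle $w$ in the half-disk. The direction of $w-w_1$ is close to
$e^{-3i\phi/2}$ if $t<1$, and to $ie^{-3i\phi/2}$ if $t>1$. This saddle
satisfies \eqref{eq:raycond} when $m\le m_0$, where $m_0$ depends only on
$\phi_1$. Hence $z_1\notin\tilde S_t$.
Proposition~\ref{prop:facts}(e) excludes the remaining ratios.

The line through $w_0$ with direction $b$ strictly supports the old
polygon, since $7\pi/6-\phi\le11\pi/12$. The vertex $w_0$ has been replaced
by two nearby points, and the segment joining them has almost this
direction. So strict convex position is preserved. The angle has decreased,
so the new edge is exposed.

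A fixed number of equal steps, each at most $\frac13\arctan m_0$, takes the
angle from $\phi_1$ arbitrarily close to $\phi_*$.
\end{proof}

\section{Dents, trails, and holes}\label{sec:lower}
We prove the lower bounds in Theorems~\ref{thm:lines} and~\ref{thm:holes}
together. We add $n=s-s_0$ roots, on rapidly decreasing scales, near an
edge with angle just below $\pi/3$. Each root makes a dent that is split in
two by its own trail. The trails of all lighter roots then cross both
halves.

\subsection{The parameters}
Take $\delta=\frac14$, and choose positive numbers
\[
 1\gg\lambda\gg\rho\gg\mu\gg\kappa,
\]
each sufficiently small in terms of $n$ and the preceding ones. In
\eqref{eq:model} put
\[
 \phi=\frac{\pi-\mu}3,\qquad \beta=-\frac12-i\lambda,\qquad
 \tau_j=\kappa^j,\qquad b_j=\beta\tau_j,\qquad m_j=\mu\tau_j^3 .
\]
Then $\omega=-1+i\mu+O(\mu^2)$. The $j$th summand of \eqref{eq:model} is
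\[
 E_j(u)=\frac{\mu\tau_j\,u^2}{\beta^2(u-b_j)} .
\]
A point $u$ is remote whenever $|u-b_j|\ge\rho\tau_j$ for all $j$. We
verify finitely many instances of the hypotheses of
Proposition~\ref{prop:model}. They then hold also for the angle of an
actual edge supplied by Proposition~\ref{prop:rotate}. Implied constants
may depend on $n$.

\smallskip\noindent\emph{1. Trails.}
On the circle $|u-b_k|=\rho\tau_k$, for $(1-\lambda)\tau_k\le\tau\le1$,
\begin{align}
 f_\tau'(u)&=\tau_k-\tau+2i\lambda\tau_k+O(\rho\tau_k),\notag\\
 \Imm f_\tau(u)&=\lambda\tau_k(\tau-\tau_k)+O(\rho\tau_k\tau).
 \label{eq:trail}
\end{align}
The argument of $f_\tau'$ is within $O(\rho/\lambda)$ of $[\pi/3,\pi]$, and
$2\phi$ is close to $2\pi/3$. So the circle is admissible. By
Proposition~\ref{prop:model}(iii), the core contains a path in the tube
\eqref{eq:trail}. We call it trail $k$.

\smallskip\noindent\emph{2. Dents.}
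Fix $j$. In this step and the next, measure $u$, $\tau$, $\tau_i$, $b_i$ in
units of $\tau_j$, and $f$, $X$, $Y$ in units of $\tau_j^2$. As
$\kappa\to0$, $f_\tau$ converges locally uniformly off $\{0,\beta\}$ to
\[
 g_\tau(u)=\bigl(\omega-(j-1)\mu\beta^{-3}\bigr)u^2-\tau u
 +\frac{\mu u^2}{\beta^2(u-\beta)} .
\]
For $\frac13\le\tau\le3$ this function has a remote nondegenerate critical
point $u_c=-\tau/2+O_\lambda(\mu)$. The imaginary part of the critical
value is
\[
 c_j(\tau)=\frac{\mu\tau^2}4\Bigl(1-(j-1)\Imm\beta^{-3}
 +\Imm\frac1{\beta^2\bigl(\frac{1-\tau}2+i\lambda\bigr)}\Bigr)
 +O_\lambda(\mu^2).
\]
The expression in large parentheses is $1+O(\lambda)$ at $\tau=\frac12$ and
$\tau=2$. It is at most $-16/(5\lambda)+O(1)$ for $|\tau-1|\le\lambda$.
Thus
\begin{equation}\label{eq:dent}
 c_j(\tfrac12)>0,\qquad c_j(2)>0,\qquad
 c_j(\tau)<0\quad\text{for }|\tau-1|\le\lambda .
\end{equation}
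By Proposition~\ref{prop:model}(ii), the core contains a path close to the
graph of $c_j$. We call it dent $j$.

\smallskip\noindent\emph{3. Points outside the core.}
For $k>j$, let $p_{jk}^\pm$ be the point with
\[
 \tau=1\pm\lambda,\qquad Y=\tfrac12\lambda\tau_k\tau .
\]
Note that $Y=O(\kappa)$. We find an admissible solution of
$f_\tau(u)=X+iY$ for every real $X$.

\emph{Large $X$.} Away from a small sector about the negative axis, every
$E_i$ is $O(\mu|u|^2)$ and every $E_i'$ is $O(\mu|u|)$, uniformly in
$\kappa$. So for $|X|$ above an absolute constant, Rouch\'e's theorem gives
a solution with direction close to $1$ or $-i$. There $f_\tau'\approx-2u$,
and the solution is admissible.

\emph{Bounded $X$ away from zero.} For $\mu=0$, the equation $g_\tau(u)=X$
has a solution on one of the rays $-\tau/2+\R_+$ and $-\tau/2-i\R_+$. These
rays have distance at least $\lambda/2$ from $\beta$. On them
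\[
 \Ree(e^{-2\pi i/3}g_\tau')\ge\tfrac12|g_\tau'| .
\]
For small $\mu$, this solution persists away from the vertex, and the
inequality persists with $\frac25$ in place of $\frac12$.

Near the vertex write $g_\tau=g_\tau(u_c)-\chi(u)^2$, where $\chi'\to1$
uniformly as $\mu\to0$. By \eqref{eq:dent}, $X-g_\tau(u_c)$ has positive
imaginary part. So there is a solution with $\chi$ in the open fourth
quadrant. It is simple and satisfies the same inequality, since
$g_\tau'=-2\chi\chi'$.

The solution just constructed is $u=0$ only when $X=0$. Fix $X_0>0$ much
smaller than $\lambda$. For bounded $X$ with $|X|\ge X_0$, Hurwitz's
theorem gives admissible solutions for $f_\tau$ as $\kappa\to0$.

\emph{The range $|X|\le X_0$.} Put $u_*=-(X+iY)/\tau$, so that
$\Imm u_*=-\lambda\tau_k/2$. Comparing imaginary parts gives
$|u_*-b_i|\ge\lambda\tau_i/2$ for every $i$. Hence the disk
$|u-u_*|\le\lambda|u_*|/8$ has distance at least $\lambda\tau_i/4$ from
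each $b_i$. On this disk,
\[
 f_\tau(u)=-\tau u+O(|u|^2)+O_\lambda(\kappa|u|),\qquad
 f_\tau'(u)=-\tau+O(|u|)+O_\lambda(\kappa).
\]
Rouch\'e's theorem gives a solution in the disk, and it is admissible.

By Proposition~\ref{prop:model}(i), no point $p_{jk}^\pm$ lies in
$\K_\sigma$ for small $\sigma$.

\subsection{Counting the holes}
We use one elementary fact. If a path crosses a vertical strip inside a
tube, then within the strip it separates the points above the tube from the
points below it.

Return to the original units and consider the strip
$\tau_j/2\le\tau\le2\tau_j$. Let $\Omega$ be the component of
$\C\setminus\K_\sigma$ containing $p_{jk}^\pm$. By \eqref{eq:trail} and
\eqref{eq:dent}, this point lies above dent $j$ and below trail $k$. On
both sides of the strip, dent $j$ lies above trail $k$, whose height is
only $O(\kappa\tau_j^2)$. So $\Omega$ cannot leave the strip, and it is
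confined between these two tubes. Thus $\Omega$ is a hole.

Holes with different $j$ lie in disjoint strips. For the same $j$ and
$k<k'$, the points $p_{jk}^\pm$ lie above trail $k'$ and the points
$p_{jk'}^\pm$ lie below it. So these holes are different.

It remains to separate $p_{jk}^-$ from $p_{jk}^+$. A path in $\Omega$
joining them would cross the strip $|\tau/\tau_j-1|\le\lambda/2$. On the
left and right sides of this strip, trail $j$ has heights close to
$-\lambda^2\tau_j^2/2$ and $\lambda^2\tau_j^2/2$, respectively. But
$|Y|=O_\lambda(\mu\tau_j^2)$ on $\Omega$. The path would therefore start
above trail $j$ and end below it, which is impossible.

Hence the $n(n-1)$ points $p_{jk}^\pm$ lie in distinct holes. This
completes the proof of Theorem~\ref{thm:holes}.

The $2n-2$ points $p_{jn}^\pm$, $j<n$, lie on the line
$Y=\frac12\lambda\tau_n\tau$. This line and all nearby lines meet $2n-2$
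distinct holes. So they meet the core in at least $2n-1$ components. This
completes the proof of Theorem~\ref{thm:lines}.\qed

\section{The shadow-boundary conjecture}\label{sec:conj}
The first counterexample comes from the rotation of an edge. The second is
explicit.

\subsection{Failure of concavity}\label{sec:concave}
\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(i)}]
By Proposition~\ref{prop:rotate}, there is a polynomial with roots in
strictly convex position and an edge with $\pi/3<\phi<2\pi/3$. Apply
Proposition~\ref{prop:model} with $n=0$, so that only the coordinates
depend on $\sigma$. Here
\[
 f_\tau(u)=-\frac{\tau^2}{4\omega}+\omega\Bigl(u-\frac\tau{2\omega}\Bigr)^2 .
\]
By part (ii), the core contains paths converging to the parabola
$Y=\frac14\tau^2\sin3\phi$. This parabola opens downward.

For a point above the parabola and any real $X$, write
$X+iY+\tau^2/(4\omega)=\varrho e^{i\vartheta}$ with $0<\vartheta<\pi$. One
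solution of $f_\tau(u)=X+iY$ has
$\arg(e^{-2i\phi}f_\tau'(u))=(\vartheta-\phi)/2$, so it is admissible. By
part (i), every compact set above the parabola is eventually outside the
core.

Choose a triangle in $\{Y<0\}$ that has two sides above the parabola and a
point of the parabola in its interior. For small $\sigma$ the triangle lies
in the interior of $\conv A$. Indeed, $z_0$ is not a root, so near $z_0$
the hull is either the whole plane or a half-plane with $z_0$ on its
boundary. Such a half-plane must tend to $\{Y\le0\}$, because it contains
the paths above.

Two sides of the triangle lie in one component of
$\operatorname{int}(\conv A)\setminus\K_P$, while its interior meets
$\K_P$. So this component is not convex.

By Proposition~\ref{prop:facts}(d), this configuration persists under small
changes of the coefficients. Split the multiple roots along a strictly
convex curve through the roots, and then perturb generically. The resulting
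polynomial satisfies all hypotheses of the conjecture.
\end{proof}

\subsection{Boundary points off the caustic}
\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(ii)}]
With $y=z+1/z$ we have $z^{-3}P(z)=y^3-2y+\nu(y^2-4)$. So the roots of $P$
are simple and lie on the unit circle, near the six nonreal eighth roots of
unity. The zeros of $P'$ are simple for $\nu=0$, hence for small $\nu$.
Thus the hypotheses hold. Also $P'(0)=\nu$ and $\cen=-\nu/6$, so
$0\notin S_0\cup S_1$.

\smallskip\noindent\emph{The origin is a boundary point.}
Let $c_j$ be the coefficients of $P$. Then
\[
 P(r)^2-|P(re^{i\theta})|^2
 =2\sum_{j<k}c_jc_kr^{j+k}\bigl(1-\cos(k-j)\theta\bigr).
\]
Let $0<r\le1$. Pairs of even indices contribute at least
$4r^2\sin^2\theta$, and pairs of odd indices contribute
$O(\nu^2r^4\sin^2\theta)$. In the mixed pairs, replacing $\cos(k-j)\theta$
by $\cos\theta$ costs $O(\nu r^3\sin^2\theta)$, and leaves twice the
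product of the even and odd parts of $P$ times $1-\cos\theta$. Hence
\begin{equation}\label{eq:modulus}
 P(r)^2-|P(re^{i\theta})|^2\ge
 2\nu r(1-r^2)^2(1-\cos\theta)+r^2\sin^2\theta .
\end{equation}
The range $r\ge1$ follows by symmetry, since $P$ is palindromic.

So $|P|$ has a nondegenerate maximum on each circle $|w|=r$ at $w=r$. By
harmonicity $\log P(e^x)$ is strictly convex, and $R_0(r)$ increases from
$0$ to $1$. For $r\ne1$ the maximum is unique. Lemma~\ref{lem:test},
applied to the circle and the positive axis, gives $0\notin S_t$ for
$t\ne\frac12$.

For $t=\frac12$, the landscape has two equal nondegenerate maxima on the
unit circle, at the saddles $1$ and $-1$. Each has one higher sector inside
the circle and one outside, so both are connecting. Thus $0\in\K_P$.

Near $(0,\frac12)$ we have $\B=\max\{h_+,h_-\}$, where $h_\pm$ are the
heights of the saddles near $\pm1$. At $z=0$ the maximum is $h_+$ for all
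nearby $t$. By \eqref{eq:grad}, $\partial_x(h_+-h_-)$ is close to $1$. So
for small $x>0$ we have $h_+>h_-$, and $x\notin S_t$, for all $t$ near
$\frac12$. Hausdorff continuity excludes the other ratios. Hence
$0\in\partial\K_P$.

\smallskip\noindent\emph{The origin is not on the caustic.}
It suffices to show that $R_0(w)=wP'(w)/(6P(w))$ has no critical value in
$[0,1]$. For $\nu=0$ its ten critical points are $0$, $\infty$, and the
zeros of $1+4w^2+10w^4+4w^6+w^8$. At these eight zeros,
$x=w^2+w^{-2}$ equals $-2\pm2i$, and
\[
 \Bigl(R_0-\frac12\Bigr)^2=\frac{(x-2)(3x+4)^2}{36x^2(x+2)}
 =\frac{11\pm2i}{36}.
\]
So these eight critical values are nonreal for small $\nu$. The critical
point near $0$ is real, with value $-\nu^2/48+O(\nu^3)<0$. The last
critical value exceeds $1$, because $R_0(1/w)=1-R_0(w)$.
\end{proof}

\section{The order of the hole number}\label{sec:open}
\begin{problem}
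Is $H(s)=O(s^2)$?
\end{problem}
By Theorem~\ref{thm:lines}, a straight trail in general position creates
only $O(s)$ holes. By Corollary~\ref{cor:length}, the quadratic bound holds
for holes of diameter at least $\ell/s$. One difficulty with smaller holes
comes from Theorem~\ref{thm:conj}(i). A convex boundary arc and a concave
one may nearly coincide and cross many times, and line sections do not
detect these crossings.

\end{document}
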